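\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Gb}{{\mathcal G}^s_{\rm b}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rem}{{\mathcal R}(h)}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Gevrey Bergman asymptotics by integration by parts]{Bergman projections with Gevrey weights: a short proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xiong and Xu on asymptotic Bergman projections for weights of Gevrey class $s$. The coefficients of the amplitude are obtained by iterating one explicit operator, a difference quotient followed by a divergence, and their growth rate $j!^{2s-1}$ is read off from this formula. A single integral identity then yields both the Fourier integral equation for the amplitude and the local reproducing property. The proof uses neither stationary phase expansions nor $L^2$ estimates for $\dbar$, and it covers real analytic weights as well.
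\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a smooth strictly plurisubharmonic function on an open set $\Omega\subset\CC^n$, and let $h>0$ be small. For $V\subset\Omega$ open, write
\[
L^2_\Phi(V)=L^2\bigl(V,e^{-2\Phi/h}L(dx)\bigr),
\]
where $L(dx)$ is the Lebesgue measure, and let $H_\Phi(V)$ be the subspace of holomorphic functions. The Bergman projection is the orthogonal projection of $L^2_\Phi(\Omega)$ onto $H_\Phi(\Omega)$.

Following Tian's work \cite{Ti}, Catlin \cite{Cat} and Zelditch \cite{Ze} showed that the Bergman kernel has a complete expansion in powers of $h$ on the diagonal. Charles \cite{Ch03} obtained the expansion off the diagonal, and Berman, Berndtsson and Sj\"ostrand \cite{BBS} gave a direct local construction. For real analytic $\Phi$, the amplitude is an analytic symbol and the error is exponentially small. This is due to Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and to Deleporte \cite{De}; other proofs are in \cite{Ch21,HX,DHS}.

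Between the smooth and analytic classes lie the Gevrey classes $\GG^s$, $s\ge1$, defined by the bounds $|\partial^\gamma f|\le C^{1+|\gamma|}|\gamma|!^s$ on compact sets. For $\Phi\in\GG^s$, $s>1$, Xu \cite{Xu} used the recursion of \cite{BBS} to bound the $j$th coefficient by $C^jj!^{2s+\varepsilon}$, and conjectured that the right exponent is
\[
\sigma:=2s-1 .
\]
Xiong and Xu \cite{XX} proved the bound with exponent $\sigma$, together with the corresponding remainder estimate. Our purpose is to give a much shorter proof of their theorem.

We first recall the objects in its statement. Fix $x_0\in\Omega$. A \emph{polarization} of $\Phi\in\GG^s$ is a function $\Psi(x,w)$ of class $\GG^s$ near $(x_0,\bar x_0)\in\CC^{2n}$ such that $\Psi(x,\bar x)=\Phi(x)$ and $\Psi$ is almost holomorphic along the anti-diagonal $\{w=\bar x\}$. The last condition means that $\dbar\Psi$ vanishes there to infinite order. Polarizations always exist, see Section \ref{sec:pol}.

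The elliptic Fourier integral operator $A$ of \cite{DHS,HS,XX} has the phase $\Psi(x,w)-\Psi(x,\widetilde x)-\Psi(y,w)+\Psi(y,\widetilde x)$. Only its values at $\widetilde x=\bar y$ occur in the theorem, and they are given by
\begin{equation}\label{eq:A}
\begin{gathered}
(Aa)(y,\bar y;h)=\frac1{(2ih)^n}\int_{\Gamma(y)}e^{\frac2h\varphi_y(x,w)}a(x,w;h)\,dx\,dw,\\
\varphi_y(x,w)=\Psi(x,w)-\Psi(x,\bar y)-\Psi(y,w)+\Phi(y).
\end{gathered}
\end{equation}
Here $dx\,dw=dx_1\wedge dw_1\wedge\dots\wedge dx_n\wedge dw_n$, and $\Gamma(y)$ is a family of \emph{good contours}. That is, $\Gamma(y)$ is an embedded closed ball of real dimension $2n$, centered at $(y,\bar y)$ and depending smoothly on $y$ near $x_0$, and for some $\delta>0$,
\begin{equation}\label{eq:good}
\Real\varphi_y(x,w)\le-\delta\bigl(|x-y|^2+|w-\bar y|^2\bigr),\qquad (x,w)\in\Gamma(y).
\end{equation}
We shall see that $x$ is a coordinate on $\Gamma(y)$ near its center, and we orient $\Gamma(y)$ by this coordinate. The standard example is $z\mapsto(y-z,\bar y+\bar z)$, with $|z|$ small.

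Throughout, $\Rem$ stands for any quantity bounded in absolute value by
\[
C\exp\bigl(-C^{-1}h^{-1/\sigma}\bigr)
\]
for small $h$, with $C>0$ independent of $h$ and of the points and functions that are allowed to vary. Note that $h^{-k}\Rem=\Rem$ and $e^{-c/h}=\Rem$ for fixed $k,c>0$.

\begin{thm}\label{thm:main}
Let $s\ge1$, let $\Phi\in\GG^s(\Omega;\RR)$ be strictly plurisubharmonic, and let $\Psi$ be a polarization of $\Phi$ at $x_0\in\Omega$. There are a ball $B\Subset\Omega$ centered at $x_0$ and functions $a_j$, $j\ge0$, and $a(\cdot\,;h)$ on $\mathcal N=\{(x,w):x,\bar w\in B\}$, almost holomorphic along the anti-diagonal, with the following properties for small $h$.
\begin{enumerate}
\item[(i)] The function $a_0=(2/\pi)^n\det\Psi''_{xw}$ is bounded away from zero. There is $C>0$ such that on $\mathcal N$, for all $j,N\ge0$ and all multi-indices $\gamma$,
\begin{gather*}
|\partial^\gamma a_j|\le C^{1+|\gamma|+j}\gamma!^s j!^{2s-1},\\
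\Bigl|\partial^\gamma\Bigl(a-\sum_{j<N}a_jh^j\Bigr)\Bigr|\le C^{1+|\gamma|+N}\gamma!^sN!^{2s-1}h^N.
\end{gather*}
Thus $a$ is elliptic and realizes the formal $\GG^{s,2s-1}$ symbol $\sum a_jh^j$.
\item[(ii)] For every family of good contours in $\mathcal N$, we have $(Aa)(y,\bar y;h)=1+\Rem$, uniformly for $y$ near $x_0$.
\item[(iii)] Let $U\Subset V\Subset B$ be open, and set
\[
\widetilde\Pi_Vu(x)=\frac1{h^n}\int_Ve^{\frac2h\Psi(x,\bar y)}a(x,\bar y;h)u(y)e^{-\frac2h\Phi(y)}\,L(dy).
\]
Then, uniformly for $u\in H_\Phi(V)$ and $x\in U$,
\begin{equation}\label{eq:pointwise}
\widetilde\Pi_Vu(x)-u(x)=\Rem\,e^{\Phi(x)/h}\|u\|_{H_\Phi(V)}.
\end{equation}
In particular, $\widetilde\Pi_V-1:H_\Phi(V)\to L^2_\Phi(U)$ has norm $\Rem$.
\end{enumerate}
\end{thm}

\begin{rem}
For $s>1$, taking $U$ and $V$ to be balls centered at $x_0$ gives \cite[Theorem 1.1]{XX}. For $s=1$, parts (i) and (iii) reprove the local result for analytic weights. The exponent $2s-1$ is sharp by \cite[Remark 3.5]{XX}. When $\Omega$ is pseudoconvex, one passes from Theorem \ref{thm:main} to the exact Bergman kernel by a standard $\dbar$ argument \cite[Appendix B]{XX}, to which we add nothing.
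\end{rem}

The proof in \cite{XX} starts from the theorem for smooth weights \cite{HS} and estimates the coefficients through a recursion of Charles \cite{Ch03}. It then proves a Gevrey stationary phase theorem to obtain (ii). From (ii) it derives the reproducing property by coherent states, a contour deformation in $\CC^{4n}$, and H\"ormander's estimates with auxiliary weights. None of these steps is needed here. Apart from the standard algebra properties of $\GG^s$, the only result we quote is Carleson's theorem, which supplies $\Psi$ and is quoted for that purpose in \cite{XX} too.

Our starting point is instead the construction of \cite{BBS}, which is the closest earlier work in method. From it we take the phase $\theta$, the division formula \eqref{eq:division}, the principle that divergences may be discarded, and the homotopy in Lemma \ref{lem:BM}. That homotopy goes back to \cite{Sj} and is related to the weighted integral formulas of \cite{BA}. In \cite{BBS,Xu}, one changes variables to $\theta$ and solves an equation for the amplitude which involves an operator of infinite order. We omit both steps. The reproducing formula has an explicit amplitude $f_0$, and we remove its dependence on the unwanted variable by repeated integration by parts. This gives
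\[
a_j=(T^jf_0)|_{z=0}
\]
for the single operator $T$ in \eqref{eq:T}. Each application of $T$ costs one derivative, worth $j^s$, and one difference quotient, worth $j^{s-1}$, which accounts for the exponent $2s-1$. Our second observation is that (ii) and (iii) are the same computation on two different contours.

Dividing by the gradient of a phase and integrating by parts repeatedly is an old device in asymptotic analysis, see for instance \cite{Bl}. Difference quotients also appear in the one-variable version of \cite{BBS} in \cite{HH}. Majorant norms and truncation near the smallest term are classical in the theory of analytic and Gevrey symbols \cite{BK,Sj}, and the latter is used in \cite{XX} as well.

Section \ref{sec:tools} contains the few facts on Gevrey functions that we need. In Section \ref{sec:amplitude} we construct the amplitude and prove (i). In Section \ref{sec:reproducing} we prove (ii) and (iii).

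\section{Elementary tools in Gevrey classes}\label{sec:tools}

On an open set $O\subset\CC^d$, the symbol $\partial^\gamma$ denotes a monomial in the $2d$ holomorphic and antiholomorphic derivatives. Using real derivatives instead, or replacing $\gamma!$ by $|\gamma|!$, only changes the constants in Gevrey estimates. Let $\Gb(O)$ be the space of functions with $|\partial^\gamma f|\le C^{1+|\gamma|}|\gamma|!^s$ on all of $O$. A family is \emph{bounded} in $\Gb(O)$ if one constant $C$ serves all its members. Sums, products and first derivatives of bounded families are bounded, and the reciprocal of a nonvanishing $\GG^s$ function is in $\GG^s$; see \cite{Ro}.

\subsection{Polarization of the weight}\label{sec:pol}

Carleson's theorem \cite{Car} has the following consequence, see \cite[Section 2.1]{HLSZ} or \cite{GJ}. \emph{If $s>1$ and $f\in\GG^s(\RR^d)$ has compact support, then $f$ has an extension $\widetilde f\in\GG^s(\CC^d)$ such that $\dbar\widetilde f$ vanishes to infinite order on $\RR^d$.} Apply this to a $\GG^s$ cutoff of $\Phi$, and compose with $(x,w)\mapsto\bigl(\frac{x+w}2,\frac{x-w}{2i}\bigr)$. The result is a polarization. For $s=1$, the holomorphic extension of $\Phi$ is one.

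From now on $x_0=0$, and $B_r$ is the open ball of radius $r$ about $0$ in $\CC^n$. The Taylor series of $\Psi$ at $(p,\bar p)$ is holomorphic, with $\partial_x^\alpha\partial_w^\beta\Psi(p,\bar p)=\partial_x^\alpha\partial_{\bar x}^\beta\Phi(p)$. Hence, with $\ell_p(z)=\sum\Phi''_{x_k\bar x_l}(p)z_k\bar z_l$,
\begin{gather*}
\varphi_p(p-z,\bar p+\bar z)=-\ell_p(z)+\OO(|z|^3),\\
2\Real\Psi(p,\bar p+\bar z)-\Phi(p)-\Phi(p+z)=-\ell_p(z)+\OO(|z|^3).
\end{gather*}
The first formula shows that the standard contour is good. By the second, we can choose $B=B_R$, $R<1$, and $\delta_0>0$ so that $\Psi$ is of class $\GG^s$ on $B_{3R}\times B_{3R}$ and
\begin{equation}\label{eq:basic}
2\Real\Psi(x,\bar y)-\Phi(x)-\Phi(y)\le-\delta_0|x-y|^2,\qquad x,y\in B.
\end{equation}

\subsection{Truncated series and flat functions}

\begin{lem}\label{lem:trunc}
Fix $C_0>0$, and let $\tau_j=(C_0h)^jj!^\sigma$ and $N_h=\lfloor(2C_0h)^{-1/\sigma}\rfloor$. Then $\tau_{N_h}=\Rem$. For every $N\ge0$, the sum of the $\tau_j$ over all $j$ between $N$ and $N_h$ is at most $2^{N+1}\tau_N$.
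\end{lem}

\begin{proof}
The sequence $2^j\tau_j$ has successive ratios $2C_0hj^\sigma$, so it decreases up to $j=N_h$ and increases afterwards. Thus $\tau_j\le2^{-j}2^N\tau_N$ for $j$ between $N$ and $N_h$. Summing gives the second claim. Taking $N=0$ gives $\tau_{N_h}\le2^{-N_h}=\Rem$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $O$ be convex and $c>0$. Suppose that $g$ belongs to a fixed bounded family in $\Gb(O)$ and vanishes to infinite order at $X_0\in O$. Then, uniformly in $g$, $X_0$ and $X\in O$,
\[
g(X)\,e^{-c|X-X_0|^2/h}=\Rem.
\]
\end{lem}

\begin{proof}
Put $t=|X-X_0|$. For every $k\ge0$, Taylor's formula gives $|g(X)|\le C^{k+1}(2k)!^{s-1}t^{2k}$. Moreover $t^{2k}e^{-ct^2/h}\le k!\,(h/c)^k$ and $(2k)!\le4^kk!^2$. So the quantity in question is at most $C_0^{k+1}k!^{\sigma}h^k$ for some $C_0$. Take $k=N_h$ and use Lemma \ref{lem:trunc}.
\end{proof}

\section{The amplitude of the asymptotic Bergman projection}\label{sec:amplitude}

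\subsection{An explicit formula for the coefficients}

We work on $Q=B\times B\times B$, with variables $(x,z,w)$. One should think of $z$ as $y-x$ and of $w$ as $\bar y$. A function on $Q$ is called \emph{flat} if it vanishes to infinite order on
\[
\Lambda=\{(p,0,\bar p):p\in B\},
\]
and \emph{almost holomorphic} if its first antiholomorphic derivatives are flat. Define difference quotients $D=(D_1,\dots,D_n)$ and $\bar D=(\bar D_1,\dots,\bar D_n)$ by
\[
D_kf=\int_0^1(\partial_{z_k}f)(x,tz,w)\,dt,\qquad \bar D_kf=\int_0^1(\partial_{\bar z_k}f)(x,tz,w)\,dt.
\]
With $z\cdot\xi=\sum z_k\xi_k$, the fundamental theorem of calculus reads
\begin{equation}\label{eq:division}
f(x,z,w)-f(x,0,w)=z\cdot Df+\bar z\cdot\bar Df.
\end{equation}
If $\partial^\beta$ has total order $\nu$ in $z,\bar z$, then
\begin{equation}\label{eq:dD}
\partial^\beta D_kf=\int_0^1t^\nu(\partial^\beta\partial_{z_k}f)(x,tz,w)\,dt,
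\end{equation}
and likewise for $\bar D_k$. Consequently $D$ and $\bar D$ preserve bounded families in $\Gb(Q)$. Also, if $f$ is almost holomorphic, then $Df$ is almost holomorphic and $\bar Df$ is flat.

The function $\Psi_1(x,z,w)=\Psi(x+z,w)$ is almost holomorphic. Set
\[
\theta=2D\Psi_1,\qquad M=(\partial_{w_l}\theta_k)_{1\le k,l\le n},\qquad f_0=\pi^{-n}\det M.
\]
At $z=0$ we have $M=2\Psi''_{xw}$, which is invertible at the origin. We shrink $B$ so that $\det M\neq0$ near $\overline Q$. Then $\theta$, $f_0$ and the entries of $M^{-1}$ are almost holomorphic and belong to $\Gb(Q)$. Writing $\Div_wb=\sum\partial_{w_l}b_l$, we define
\begin{equation}\label{eq:T}
Tf=\Div_w(M^{-1}Df),\qquad f_j=T^jf_0,\qquad a_j(x,w)=f_j(x,0,w).
\end{equation}
All $f_j$ are almost holomorphic, so all $a_j$ are almost holomorphic along the anti-diagonal. The leading coefficient is $a_0=(2/\pi)^n\det\Psi''_{xw}$.

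\begin{rem}
For example, let $n=1$ and $\Phi=-\frac12\log(1-|x|^2)$. Then $M^{-1}=(1-xw)(1-(x+z)w)$, $f_1=\pi^{-1}(1-xw)^{-2}$ and $f_2=0$. We obtain $a_0+ha_1=\pi^{-1}(1+h)(1-xw)^{-2}$, the exact amplitude for the disc.
\end{rem}

\subsection{Growth of the coefficients}

\begin{prop}\label{prop:growth}
There is $C_0>0$ such that for all $\gamma$ and $j$,
\[
\sup_Q|\partial^\gamma f_j|\le C_0^{1+|\gamma|+j}|\gamma|!^sj!^{\sigma}.
\]
\end{prop}

\begin{proof}
Write $[f]_\beta=\sup_Q|\partial^\beta f|/\beta!$. Choose $K\ge1$ such that
\[
[g]_\beta\le K^{1+|\beta|}|\beta|!^{s-1}\quad\text{for all }\beta,
\]
whenever $g$ is $f_0$ or an entry of $M^{-1}$. Fix $\gamma$ and $j$, and put
\[
m=|\gamma|+2j+1,\qquad\rho=\frac1{2Km^{s-1}},\qquad
\|f\|_k=\sum_{|\beta|\le k}\rho^{|\beta|}[f]_\beta\quad(0\le k\le m).
\]
For the functions $g$ above, $\|g\|_m\le K\sum_\beta2^{-|\beta|}=2^{6n}K=:K_1$. The Leibniz rule gives $\|ff'\|_k\le\|f\|_k\|f'\|_k$ for any $f,f'$. For $1\le k\le m$ we also have
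\[
\|\partial_{w_l}f\|_{k-1}\le m\rho^{-1}\|f\|_k,\qquad\|D_lf\|_{k-1}\le\rho^{-1}\|f\|_k.
\]
The first bound is immediate. For the second, write $\partial^\beta\partial_{z_l}=\partial^{\beta'}$. In \eqref{eq:dD} the integral of $t^\nu$ is $1/(\nu+1)$, while $\beta'!/\beta!\le\nu+1$. Hence $[D_lf]_\beta\le[f]_{\beta'}$.

It follows that $\|Tf\|_{k-2}\le n^2K_1m\rho^{-2}\|f\|_k$ for $2\le k\le m$. Applying this $j$ times, we get
\[
\rho^{|\gamma|}[f_j]_\gamma\le\|f_j\|_{m-2j}\le K_1(n^2K_1m\rho^{-2})^j.
\]
Therefore
\[
\sup_Q|\partial^\gamma f_j|\le C^m\,\gamma!\,m^{(s-1)|\gamma|}\,m^{(2s-1)j},
\]
with $C$ independent of $\gamma$ and $j$. Since $m^{|\gamma|}\le e^m|\gamma|!$ and $m^j\le e^mj!$, the proposition follows.
\end{proof}

\subsection{The amplitude and a divergence identity}

Let $N_h$ be as in Lemma \ref{lem:trunc}, with $C_0$ from Proposition \ref{prop:growth}. Define
\[
F=\sum_{j<N_h}h^jf_j,\qquad a(x,w;h)=F(x,0,w).
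\]
The proposition and the lemma give $h^{N_h}f_{N_h}=\Rem$ and, for every $N\ge0$,
\begin{equation}\label{eq:realize}
\sup_Q\Bigl|\partial^\gamma\Bigl(F-\sum_{j<N}h^jf_j\Bigr)\Bigr|\le2C_0^{1+|\gamma|}|\gamma|!^s\,(2C_0h)^NN!^\sigma.
\end{equation}
Setting $z=0$ in Proposition \ref{prop:growth} and in \eqref{eq:realize} proves part (i) of Theorem \ref{thm:main}.

The case $N=0$ of \eqref{eq:realize} shows that $F$ is bounded in $\Gb(Q)$, uniformly in $h$. So are
\[
b=M^{-1}DF\qquad\text{and}\qquad g=\bar z\cdot\bar DF.
\]
Since $F$ is almost holomorphic, $b$ is almost holomorphic and $g$ is flat.

\begin{prop}\label{prop:identity}
Let $E=e^{-z\cdot\theta/h}$. Uniformly on $Q$,
\[
h\Div_w(Eb)=E\,\bigl(a-f_0+g+\Rem\bigr).
\]
\end{prop}

\begin{proof}
We have
\[
E^{-1}h\Div_w(Eb)=h\Div_wb-z\cdot Mb=hTF-z\cdot DF.
\]
Now $hTF=F-f_0+h^{N_h}f_{N_h}$ by the definition of $F$, and $z\cdot DF=F-a-g$ by \eqref{eq:division}.
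\end{proof}

\section{The reproducing property and proof of Theorem \ref{thm:main}}\label{sec:reproducing}

\subsection{An inversion formula}

The next lemma is \cite[Proposition 2.1]{BBS}, in a form that allows test functions which are not holomorphic near $0$. We write $dz=dz_1\wedge\dots\wedge dz_n$, and similarly for other variables.

\begin{lem}\label{lem:BM}
Let $0<r,h\le1$, let $\vartheta\in C^\infty(B_r;\CC^n)$ satisfy $|\partial_{\bar z}\vartheta|\le K$, and let $v\in C^\infty_{\rm c}(B_r)$. Then
\[
\Bigl|\frac1{(\pi h)^n}\int e^{-z\cdot\vartheta/h}\,v\,\det(\partial_{\bar z}\vartheta)\,L(dz)-v(0)\Bigr|
\le\frac{C_{n,K}}{h^n}\sup\bigl|e^{-z\cdot\vartheta/h}\,\dbar v\bigr|.
\]
\end{lem}

\begin{proof}
Let $I(t)$ be the first term on the left, with $\vartheta$ replaced by $\vartheta+t\bar z$. As $t\to\infty$, the Gaussian $(t/\pi h)^ne^{-t|z|^2/h}$ is an approximate identity, and $t^{-n}\det(\partial_{\bar z}\vartheta+t)\to1$ uniformly. Hence $I(t)\to v(0)$.

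Up to a factor depending only on $n$, $I(t)$ is the integral over the graph $\xi=\vartheta(z)+t\bar z$ of the form
\[
\omega=h^{-n}v(z)e^{-z\cdot\xi/h}\,d\xi\wedge dz,
\]
and $d\omega=h^{-n}e^{-z\cdot\xi/h}\,\dbar v\wedge d\xi\wedge dz$. Pull $d\omega$ back to the $(t,z)$ space. Modulo the $dz_l$, we have $d\xi=\bar z\,dt+(\partial_{\bar z}\vartheta+t)\,d\bar z$, and $dt$ must come from one of the $d\xi_k$. So Stokes' formula gives
\[
|I(0)-v(0)|\le\frac C{h^n}\int_{B_r}\int_0^\infty\bigl|e^{-z\cdot\vartheta/h}\,\dbar v\bigr|\,|z|\,(1+t)^{n-1}e^{-t|z|^2/h}\,dt\,L(dz).
\]
Finally $|z|\int_0^\infty(1+t)^{n-1}e^{-t|z|^2/h}\,dt\le C|z|^{1-2n}$, which is integrable on $B_1$.
\end{proof}

\subsection{Reproduction along a contour}

Fix $0<r\le1$, constants $K,\delta>0$, and $\kappa\in\{0,1\}$. Consider a point $p\in B$ and a smooth map
\[
X:B_r\to Q,\qquad X(z)=(p-\kappa z,\,z,\,W(z)),\qquad W(0)=\bar p,\quad|dW|\le K.
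\]
Writing $x=p-\kappa z$ and $w=W(z)$, put
\begin{equation}\label{eq:psi}
\psi(z)=2\bigl(\Psi(x,w)-\Psi(x+z,w)-\Psi(x,\bar p)+\Phi(p)\bigr),\qquad J(z)=\det\partial_{\bar z}W.
\end{equation}
The choice $\kappa=1$ will give part (ii) of the theorem, and $\kappa=0$ will give part (iii).

\begin{prop}\label{prop:key}
Let $u$ be holomorphic on $B_r$, possibly depending on $h$, and suppose that $|e^{\psi/h}u|\le e^{-\delta|z|^2/h}$ on $B_r$. Then, uniformly in $p$, $W$ and $u$,
\[
\frac1{h^n}\int_{B_r}e^{\psi(z)/h}\,a(p-\kappa z,W(z);h)\,u(z)\,J(z)\,L(dz)=u(0)+\Rem.
\]
\end{prop}

\begin{proof}
Functions on $Q$ will be viewed as functions on $B_r$ by composition with $X$. Call a function or form on $B_r$ \emph{small} if its product with $e^{-\delta|z|^2/h}$ is uniformly $\Rem$. Since $X(0)\in\Lambda$ and $|X(z)-X(0)|\le C|z|$, Lemma \ref{lem:flat} shows that flat functions from a bounded family in $\Gb(Q)$ are small. This applies to $g$ and to the coefficients of $\dbar\theta$ and $\dbar b$, where $\dbar$ is taken on $Q$.

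\smallskip\noindent\textbf{Step 1.} \emph{Absorbing the phase into a test function.}
Let $q=\psi+z\cdot\theta$. By \eqref{eq:division} applied to $\Psi_1$,
\[
q=2\bigl(\Phi(p)-\Psi(p-\kappa z,\bar p)\bigr)-2\bar z\cdot\bar D\Psi_1.
\]
Thus $q(0)=0$, and $\dbar q$ is small. Indeed, the last term comes from a flat function, and for the first we apply Lemma \ref{lem:flat} to $\partial_{\bar x}\Psi$ at $(p,\bar p)$.

Fix $\chi\in C^\infty_{\rm c}(B_r;[0,1])$ equal to $1$ on $B_{r/2}$, so that $1-\chi$ and $\dbar\chi$ are small. Set $v=\chi ue^{q/h}$. Then
\[
Ev=\chi\,e^{\psi/h}u,\qquad E\,\dbar v=e^{\psi/h}u\,\bigl(\dbar\chi+h^{-1}\chi\,\dbar q\bigr),
\]
and therefore
\begin{equation}\label{eq:v}
v(0)=u(0),\qquad|Ev|\le e^{-\delta|z|^2/h},\qquad E\,\dbar v=\Rem.
\end{equation}
Inserting $\chi$ in the integral to be computed changes it by $\Rem$ and turns it into $h^{-n}\int Ev\,aJ\,L(dz)$. By Proposition \ref{prop:identity} and \eqref{eq:v}, this equals
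\begin{equation}\label{eq:two}
\frac1{h^n}\int Ev\,f_0J\,L(dz)+\frac1{h^n}\int v\,h\Div_w(Eb)\,J\,L(dz)+\Rem.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The main term.}
Let $\vartheta=\theta\circ X$. The first two components of $X$ are holomorphic in $z$. By the chain rule, $\partial_{\bar z}\vartheta$ therefore differs from $M\,\partial_{\bar z}W$ only by terms containing an antiholomorphic derivative of $\theta$. Hence $f_0J-\pi^{-n}\det\partial_{\bar z}\vartheta$ is small. By Lemma \ref{lem:BM} and \eqref{eq:v}, the first term of \eqref{eq:two} is $u(0)+\Rem$.

\smallskip\noindent\textbf{Step 3.} \emph{The divergence term.}
Consider the following $(2n-1,0)$-form on $Q$, where the hat marks an omitted factor:
\[
\eta=hE\sum_{l=1}^n(-1)^{l-1}b_l\,dw_1\wedge\dots\wedge\widehat{dw_l}\wedge\dots\wedge dw_n\wedge dz.
\]
The differential $d\eta$ is the sum of $h\Div_w(Eb)\,dw\wedge dz$, of terms containing some $dx_k\wedge dz$, and of $\dbar\eta$. We have
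\[
X^*(dw\wedge dz)=J\,d\bar z\wedge dz,\qquad X^*(dx_k\wedge dz)=0.
\]
Moreover $X^*\dbar\eta$ is $E$ times a small form, because $\dbar(hEb_l)=E\,(h\dbar b_l-b_l\,z\cdot\dbar\theta)$. By \eqref{eq:v}, the second term of \eqref{eq:two} is thus a constant multiple of $h^{-n}\int v\,X^*d\eta$, up to $\Rem$. Since $X^*\eta$ contains the factor $dz$ and has coefficients $\OO(|E|)$, Stokes' formula and \eqref{eq:v} give
\[
\int v\,X^*d\eta=-\int\dbar v\wedge X^*\eta=\Rem.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \textup{(ii)}]
The function $\varphi_p(x,w)$ vanishes when $x=p$ and when $w=\bar p$. Hence $|\varphi_p|\le C|x-p|\,|w-\bar p|$, and \eqref{eq:good} forces
\[
|w-\bar p|\le C|x-p|\quad\text{on }\Gamma(p).
\]
So the projection of $\Gamma(p)$ to the $x$ space has invertible differential at the center, and points of $\Gamma(p)$ with $x$ close to $p$ are close to the center. By the inverse function theorem with parameters, there are $r,K>0$ such that, for $p$ near $0$, the part of $\Gamma(p)$ where $|x-p|<r$ is a graph
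\[
\{(p-z,W(z)):z\in B_r\},\qquad W(0)=\bar p,\quad|dW|\le K.
\]
By \eqref{eq:good}, the rest of $\Gamma(p)$ contributes $\Rem$ to \eqref{eq:A}.

On the graph, $dx\,dw=(2i)^nJ\,L(dz)$, and $2\varphi_p$ is the function $\psi$ of \eqref{eq:psi} with $\kappa=1$. In view of \eqref{eq:good}, Proposition \ref{prop:key} applies with $u=1$. It gives $(Aa)(p,\bar p;h)=1+\Rem$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $r=\frac12\dist(U,\partial V)$, $p\in U$, and $0\ne u\in H_\Phi(V)$, with norm $\|u\|$. By \eqref{eq:basic} and the Cauchy--Schwarz inequality, the region $|y-p|\ge r$ contributes $\Rem\,e^{\Phi(p)/h}\|u\|$ to $\widetilde\Pi_Vu(p)$.

In the remaining region put $y=p+z$, and take $\kappa=0$ and $W(z)=\bar p+\bar z$. Then $J=1$ and $\psi=2(\Psi(p,\bar y)-\Phi(y))$. So the contribution of this region is exactly the integral of Proposition \ref{prop:key} for the function $u(p+z)$.

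Since $\Phi$ is Lipschitz on $B$, the mean value property on the ball of radius $h$ about $y$ and the Cauchy--Schwarz inequality give, for $h<r$,
\[
|u(y)|\le C_1h^{-n}e^{\Phi(y)/h}\|u\|,\qquad|y-p|<r.
\]
Together with \eqref{eq:basic}, this yields
\[
|e^{\psi(z)/h}u(p+z)|\le\lambda\,e^{-\delta_0|z|^2/h},\qquad\lambda=C_1h^{-n}e^{\Phi(p)/h}\|u\|.
\]
Proposition \ref{prop:key}, applied to $u(p+z)/\lambda$, now gives $\widetilde\Pi_Vu(p)=u(p)+\lambda\Rem$. This is \eqref{eq:pointwise}. Squaring and integrating over $U$ against $e^{-2\Phi/h}L(dx)$ gives the bound on the operator norm.
\end{proof}

\end{document}
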